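\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{set}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Non-vanishing of GV invariants on CY 4-folds fibered over curves]
{Non-vanishing of Gopakumar-Vafa invariants on Calabi-Yau 4-folds fibered over curves}
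\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Calabi-Yau 4-fold fibered over a curve has non-zero genus zero
Gopakumar-Vafa invariants, provided some smooth fiber is not itself fibered over a curve.
The classes with non-zero invariant determine the largest multiple of the fiber that can be
subtracted from an ample class without leaving the nef cone. With no assumption on the fibers,
the fibration has rational multisections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gopakumar-Vafa invariants on Calabi-Yau 4-folds}

In this paper, a \textit{Calabi-Yau 4-fold} is a connected smooth complex projective 4-fold $X$
with $\omega_X\simeq\cO_X$ and $H^1(X,\cO_X)=0$. For a non-zero curve class $\beta$ and
$\gamma\in H^4(X,\bQ)$, the \textit{genus zero Gopakumar-Vafa invariants} of Klemm and
Pandharipande \cite{KP} are determined by
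\begin{equation}\label{gv}
\int_{[\Mbar_{0,1}(X,\beta)]^{\vir}}\mathrm{ev}^*\gamma
=\sum_{k\mid\beta}\frac{1}{k^2}\,n_{0,\beta/k}(\gamma).
\end{equation}
We write $n_{0,\beta}\neq0$ if $n_{0,\beta}(\gamma)\neq 0$ for some $\gamma$.

These invariants are meant to count rational curves. They have been computed in many examples,
and Cao, Maulik and Toda \cite{CMT} proposed a description of them by one-dimensional stable
sheaves. Neither description shows that any of them is non-zero on a given $X$.
Non-vanishing forces every deformation of $X$ to contain a rational curve, and the existence of
rational curves on simply connected Calabi-Yau manifolds is a long-standing conjecture
(see \cite{DFM}). A rational curve need not give a non-zero invariant, however: families of
excess dimension can contribute zero, or contribute negatively.

\subsection{Calabi-Yau 4-folds fibered over curves}

Suppose that
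$$\pi\colon X\to C$$
is a surjective map with connected fibers onto a smooth curve, and denote by $F$ the class of a
fiber. A smooth fiber $Y$ is a 3-fold with trivial canonical bundle.

For \textit{fiber classes}, i.e., $F\cdot\beta=0$, Cao and Qu \cite{CQ} expressed sheaf theoretic
invariants of $X$ by those of $Y$, under an assumption on orientations. This turns their
non-vanishing into a question about Calabi-Yau 3-folds. We study the
\textit{horizontal classes}, i.e., $F\cdot\beta>0$, whose invariants have no counterpart on $Y$.

\subsection{Main results}

Our main result shows that horizontal invariants do not all vanish, and that they locate the
boundary of the nef cone.

\begin{thm}[Theorem \ref{main}]\label{intro main}
Assume some smooth fiber of $\pi$ admits no surjective map onto a curve, e.g., it has Picard
number one. Then $n_{0,\beta}\neq0$ for some horizontal class $\beta$. More precisely, every
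ample $\bQ$-divisor $H$ on $X$ satisfies
\[
\max\{s\in\bR : H-sF\text{ is nef}\}
=\min\left\{\frac{H\cdot\beta}{F\cdot\beta} : F\cdot\beta>0,\ n_{0,\beta}\neq0\right\}.
\]
\end{thm}

No condition is placed on the singular fibers of $\pi$, on the Picard number of $X$, or on its
complex structure. The assumption on a smooth fiber cannot simply be dropped
(Remark \ref{sharp}), but it is not needed for the existence of curves.

\begin{thm}[Corollary \ref{multi}]\label{intro multi}
Every Calabi-Yau 4-fold fibered over a curve contains a positive dimensional family of rational
curves, each of which dominates the base.
\end{thm}

The proof of Theorem \ref{intro main} goes as follows. The ray $H-sF$ leaves the nef cone at a
semi-ample class, which yields a contraction $g\colon X\to Z$ with fibers of dimension at most
one (Proposition \ref{exist}). It is small, divisorial, or a genus one fibration. We take
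$\beta$ to be the class of a contracted rational curve of least degree. In the last two cases the
moduli space of such curves can have excess dimension, and it can be reducible and non-reduced.

The main point is a positivity property of its obstruction sheaf (Proposition \ref{pos}).
If the curves of a family are components of singular fibers of $g$, then jets at the singular
points map powers of the tangent lines into the obstruction sheaf. These tangent lines have
non-negative degree, because $F$ is nef and $F^2=0$. This rules out cancellation in the virtual
class. An analysis of the equality case, together with a direct computation when the general
contracted fiber is a smooth rational curve, shows that $n_{0,\beta}=0$ forces every smooth fiber
of $\pi$ to map onto a curve (Theorem \ref{ray}).

The closest earlier results are the following. Diverio, Fontanari and Martinelli \cite{DFM}
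found rational multisections, in any dimension, when the general fiber is an abelian variety.
The use of the ray $H-sF$ and of Riemann-Roch at its end is taken from their paper, which builds
on \cite{Ko2}, and Theorem \ref{intro multi} is an adaptation of their argument. They do not
consider invariants. Wilson \cite{W1,W2} computed the invariants of small contractions and of
divisor-to-curve contractions on Calabi-Yau 3-folds, and Section \ref{sect div} is modeled on
his results. Particular Weierstrass and quintic fibrations of dimension four are treated in
\cite{CMT}.

We do not prove non-vanishing for fiber classes, nor for Calabi-Yau 4-folds without a fibration.

\section{Preliminaries}

\subsection{Notation, terminology, and convention}

We work over $\bC$. Curve classes lie in $H_2(X,\bZ)$ modulo torsion, and $\equiv$ denotes
numerical equivalence. For a non-zero vector bundle on a smooth projective curve, $\mu_{\min}$
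is the least slope of a non-zero quotient bundle. It is multiplied by $d$ under $\Sym^d$, and
under pullback by a cover of degree $d$.

By Serre duality, a Calabi-Yau 4-fold has
\begin{equation}\label{chi}
\chi(\cO_X)=2+h^2(\cO_X)\geqslant2.
\end{equation}
We use the cone, contraction, rationality and base point free theorems \cite[Chapter 3]{KM},
Miyaoka's inequality $c_2(X)\cdot D^2\geqslant0$ for nef $D$ \cite{Mi}, and the following cases
of abundance.

\begin{thm}[\cite{KMM,Fuk,Fuj}]\label{abund}
Let $(W,\Delta)$ be a projective klt pair with $\Delta$ a $\bQ$-divisor and $K_W+\Delta$ nef.
Then $K_W+\Delta$ is semi-ample if $\dim W=3$, or if $\dim W=4$ and $K_W+\Delta$ has positive
Iitaka dimension.
\end{thm}

\subsection{Transverse contractions}

\begin{set}\label{setting}
Let $X$ be a Calabi-Yau 4-fold, $\pi\colon X\to C$ a surjective map with connected fibers onto a
smooth curve, $F$ the class of a fiber, and $Y$ any smooth fiber.
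\end{set}

This setting is in force for the rest of the paper. A \textit{transverse contraction} is a
surjective map $g\colon X\to Z$ with connected fibers onto a normal projective variety, not an
isomorphism, such that all contracted curves are horizontal and numerically proportional.
For such $g$ the map $(g,\pi)\colon X\to Z\times C$ is finite, so the fibers of $g$ have
dimension at most one. Hence $g$ is birational, or it is a genus one fibration over a 3-fold.

\begin{prop}\label{exist}
Let $H$ be an ample $\bQ$-divisor and $s$ the largest real number such that $D=H-sF$ is nef.
There is a transverse contraction whose contracted curves have degree zero on $D$.
\end{prop}

\begin{proof}
We have $s>0$ and $D^4=H^4-4sH^3\cdot F\geqslant0$, and $D$ is not ample. We first show that
$s$ is rational and $D$ is semi-ample.

Suppose $D^4>0$. Then $D$ is big, and so is $H-s'F$ for some rational $s'>s$. Choose a klt
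boundary $\Delta\sim_\bQ\epsilon(H-s'F)$. The rationality theorem for $H$ and $K_X+\Delta$ gives
$s\in\bQ$, and $D$ is semi-ample by the base point free theorem.

Suppose $D^4=0$, so that $s\in\bQ$. As $D$ is $\pi$-ample and $C$ is a curve,
$H^i(X,mD)=0$ for $i\geqslant2$ and $m$ large and divisible. By Riemann-Roch and \eqref{chi},
\[
h^0(X,mD)\geqslant\frac{m^2}{24}\,c_2(X)\cdot D^2+\chi(\cO_X)\geqslant2.
\]
Now apply Theorem \ref{abund} to a klt boundary $\Delta\sim_\bQ\epsilon D$.

Let $g_0\colon X\to Z_0$ be the contraction defined by $D$. It is not an isomorphism, and a
contracted curve $\ell$ has $sF\cdot\ell=H\cdot\ell>0$. If all these curves are proportional,
take $g=g_0$. Otherwise there is a divisor $L$ which is $g_0$-big but not $g_0$-nef. Indeed,
take $L=-H$ if $g_0$ is birational, and if not, take $L$ positive on the general fiber and
negative on a contracted curve not proportional to it. After adding an ample class from $Z_0$,
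a small multiple of $L$ is $\bQ$-linearly equivalent to a klt boundary. The contraction of an
$L$-negative extremal ray over $Z_0$ is the required map.
\end{proof}

\subsection{Fibers of transverse contractions}

\begin{lemma}\label{bir}
Let $g\colon X\to Z$ be a birational transverse contraction.
\begin{enumerate}
\item $H^1(\cO_\Gamma)=0$ for every closed subscheme $\Gamma$ supported in a fiber. In
particular, integral contracted curves are smooth and rational.
\item If $g$ contracts a prime divisor $E$, then $E$ is the whole exceptional locus and $S=g(E)$
is a surface. The general fiber over $S$ is one smooth rational curve (type $A_1$), or two such
curves meeting transversally (type $A_2$). There are $a>0$ and a $\bQ$-Cartier divisor $\Theta$
on $Z$ with $g^*\Theta\equiv F+aE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Grauert-Riemenschneider vanishing, $R^1g_*\cO_X=0$. The functor $R^1g_*$ is right exact
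on coherent sheaves, since the fibers have dimension at most one.

(2) By the negativity lemma, $E$ is negative on one contracted curve, hence on all, so it
contains them all. Cutting $Z$ by two general hypersurfaces, we see that the general fiber over
$S$ is the exceptional curve of a Du Val singularity. As $E$ is irreducible, monodromy acts
transitively on the vertices of the Dynkin diagram, which leaves $A_1$ and $A_2$. Choose $a>0$
so that $F+aE$ has degree zero on contracted curves. It descends to $Z$ by the relative base
point free theorem.
\end{proof}

\begin{lemma}\label{ell}
Let $g\colon X\to Z$ be a transverse contraction with $\dim Z=3$. Denote by
$\Delta_1,\ldots,\Delta_N$ the prime divisors of $Z$ over whose general point $g$ is not smooth.
\begin{enumerate}
\item $Z$ is $\bQ$-factorial, and each $g^*\Delta_i$ is a prime divisor. The general fiber over
$\Delta_i$ has Kodaira type $I_m$ $(m\geqslant1)$, $II$, $III$ or $IV$, and its components all
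have the same class.
\item $-12K_Z\sim_\bQ\sum_i e_i\Delta_i$ with all $e_i>0$, and $N\geqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The variety $Z$ is $\bQ$-factorial because $Y\to Z$ is finite and surjective. Every component
of $g^{-1}(\Delta_i)$ dominates $\Delta_i$. If there were two components, one of them would have
degree zero on the general fiber of $g$ and positive degree on some component of a fiber over
$\Delta_i$. This contradicts proportionality. So the components of the general fiber over
$\Delta_i$ are permuted transitively, and they have the same class and multiplicity $\mu$.

The preimage of a general complete intersection curve in $Z$ is a smooth elliptic surface whose
canonical bundle is pulled back from the base. It is relatively minimal. It has no multiple
fibers, since the canonical bundle has order $\mu$ on the reduction of a fiber of multiplicity
$\mu$ \cite[III.8.3, V.12.3]{BHPV}. Hence $\mu=1$, which leaves the listed types.

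(2) The relation is the canonical bundle formula \cite{Fta}, with $e_i$ the Euler number of the
general fiber over $\Delta_i$. If $N=0$, then $g$ is smooth outside a subset of codimension two
in $X$, and $K_Z\sim_\bQ0$. The relative tangent bundle then extends to a torsion line bundle
with a non-zero map to $T_X$. So a finite \'etale cover of $X$ has a non-zero vector field, and
a further cover has a torus factor \cite{Bea}. This gives $\chi(\cO_X)=0$, contradicting
\eqref{chi}.
\end{proof}

\section{Virtual classes of minimal curves}

\subsection{Reduction to 3-folds}\label{sect red}

Fix a transverse contraction $g\colon X\to Z$. By Lemmas \ref{bir} and \ref{ell}, it contracts a
rational curve. The \textit{minimal class} $\beta$ of $g$ is the class of a contracted rational
curve of least $F$-degree. Put
$$M=\Mbar_{0,0}(X,\beta).$$
A stable map of class $\beta$ is contracted by $g$. By minimality it has domain $\bP^1$ and is
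birational onto its image. So $M$ is a projective scheme, and $g$ induces a map $M\to Z$. This
map is finite, because a fiber of $g$ has finitely many components. Its image has dimension at
most two, and the virtual dimension of $M$ is one. Hence every component of $M$ has dimension
one or two.

\begin{cor}\label{multi}
In Setting \ref{setting}, $X$ contains a positive dimensional family of rational curves, each
of which dominates $C$.
\end{cor}

\begin{proof}
A transverse contraction exists by Proposition \ref{exist}. Take a component of $M$.
\end{proof}

A two-dimensional component of $M$ maps onto a surface $S\subset Z$, which is $g(E)$ in Lemma
\ref{bir} or one of the $\Delta_i$ in Lemma \ref{ell}. Every component of the general fiber over
$S$ then has class $\beta$. We refer to the type of this fiber as the \textit{type} of $S$.

Let $A$ be a very ample divisor on $Z$ and $Z'\in|A|$ a general member. Put
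$$V=g^{-1}(Z'),\qquad M'=M\times_ZZ'.$$
Then $V$ is a smooth 3-fold with $K_V=g^*A|_V$, and $M'$ is the space of stable maps to $V$ whose
class in $X$ is $\beta$. It is non-empty, of dimension at most one and of virtual dimension
zero. By functoriality of virtual classes \cite{KKP}, $[M']^\vir$ pushes forward to
$A\cap[M]^\vir$. There are no stable maps of class $\beta/k$ for $k>1$, so \eqref{gv} gives
\begin{equation}\label{slice}
n_{0,\beta}(F\cdot g^*A)=(F\cdot\beta)\deg[M']^\vir.
\end{equation}

A \textit{family} will mean a non-constant map $T\to M'$ from a connected smooth projective
curve. It gives a $\bP^1$-bundle and a finite map
$$p\colon P\to T,\qquad f\colon P\to V.$$
We denote by $\Ob_T$ the pullback $R^1p_*f^*T_V$ of the obstruction sheaf of $M'$, modulo
torsion. As $Z'$ is general, a general member of the family is a component of a general fiber
over one of the surfaces $S$.

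\subsection{A lower bound for the virtual degree}

The next lemma is a one-dimensional case of the positivity of cones \cite{FL}.

\begin{lemma}\label{cone}
Assume $\mu_{\min}(\Ob_T)\geqslant0$ for every family. Then $\deg[M']^\vir\geqslant0$.
If equality holds, then $M'$ has dimension one and $\mu_{\min}(\Ob_T)=0$ for every family.
\end{lemma}

\begin{proof}
Represent the dual of the obstruction theory by a map $E_0\to E_1$ of vector bundles of the same
rank $r$. By \cite{BF}, the virtual class is the intersection of the zero section with a cone in
$E_1$ of pure dimension $r$, which maps onto $M'$ and is invariant under $E_0$. A component of
this cone lying over a point is a whole fiber of $E_1$, and it contributes its multiplicity.

Consider a component dominating a curve in $M'$, with normalization $T$. Its strict transform in
$E_1|_T$ is a prime divisor, birational to it, and invariant under scaling and under the kernel
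of $E_1|_T\to\Ob_T$. It is therefore defined by a non-zero map $\Sym^d\Ob_T\to\cL$, with
$d\geqslant1$ and $\cL$ a line bundle on $T$. Its intersection with the zero section has degree
$$\deg\cL\geqslant d\,\mu_{\min}(\Ob_T).$$
The lemma follows, since every curve in $M'$ is dominated by a component of the cone.
\end{proof}

\section{Positivity of obstruction sheaves}

\subsection{Ruled surfaces}

Let $T\to M'$ be a family. On $P$, the classes $f^*F$ and $-K_{P/T}$ both have square zero and
positive degree on the fibers. So they are positively proportional, and $-K_{P/T}$ is nef.
Every section $\sigma$ of $p$ therefore satisfies
\begin{equation}\label{nef}
\sigma^2=-K_{P/T}\cdot\sigma\geqslant0,
\qquad\text{and}\qquad K_{P/T}\equiv-2\sigma\ \text{ if }\ \sigma^2=0.
\end{equation}

Wedge product with $\wedge^2df$ defines a map $f^*T_V\to\omega_P\otimes f^*\omega_V^{-1}$.
Dividing by its divisor of zeros, we obtain a map to a line bundle
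$$q\colon f^*T_V\to\cQ,$$
which is surjective outside a finite set and whose generic kernel is $df(T_P)$. These two
properties characterize $q$, so it is compatible with finite base change on $T$.

Along a general fiber of $p$, the derivative of $f$ in a direction transverse to the fiber has
non-zero image under $dg$. The tangent line of any branch of the image curve lies in $\ker dg$.
Hence at each point of a general fiber,
\begin{equation}\label{ker}
\ker q\cap\ker dg\ \text{ is the tangent line of the corresponding branch}.
\end{equation}
For the same reason, the horizontal part of the divisor of zeros is empty unless the type is
$II$. In type $II$ it is the section $\sigma$ of cusps, with multiplicity one. As $f^*\omega_V$
is pulled back from $T$, there is a line bundle $\cK$ on $T$ with
\begin{equation}\label{Q}
\cQ=\omega_{P/T}(-\sigma)\otimes p^*\cK\ \text{ in type }II,\qquad
\cQ=\omega_{P/T}\otimes p^*\cK\ \text{ otherwise}.
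\end{equation}
Put $\kappa=\deg\cK$.

\begin{lemma}\label{ob}
In type $II$, $\Ob_T$ is an extension of $\cK$ by a line bundle of degree $\kappa-\sigma^2$.
In all other types, $\Ob_T\simeq\cK$.
\end{lemma}

\begin{proof}
The map $R^1p_*f^*T_V\to R^1p_*\cQ$ is surjective, as the cokernel of $q$ has finite support.
On a general fiber, $\ker q$ is an extension of $\cO$ by $\cO(2)$, or by $\cO(3)$ in type $II$.
So this map is generically an isomorphism. Its target is locally free, hence equal to $\Ob_T$.
Now use \eqref{Q}, and in type $II$ the sequence
$0\to\cQ\to\cQ(\sigma)\to\cQ(\sigma)|_\sigma\to0$.
\end{proof}

\subsection{Limits of genus one fibers}\label{sect lim}

Assume in this subsection that $\dim Z=3$. The normal surface $Z'$ is the image of the smooth
surface $Y\cap V$ under a finite map, so it has quotient singularities \cite{Bri}. For $z\in Z'$,
choose an \'etale neighborhood $U$ and a finite map $\widetilde U\to U$ from a smooth surface,
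\'etale away from $z$ and with one point over $z$. Let $\widetilde V$ be the normalization of
$V\times_{Z'}\widetilde U$. The fiber $g^{-1}(z)$ has codimension two in $V$, so
$\widetilde V\to V$ is \'etale by purity. The map $\tilde g\colon\widetilde V\to\widetilde U$ is
flat, and we denote by $\Phi_z$ its fiber over $z$. It is a Gorenstein curve with trivial
dualizing sheaf.

\begin{lemma}\label{sub}
Every closed subscheme $\Gamma\subsetneq\Phi_z$ satisfies $H^1(\cO_\Gamma)=0$.
\end{lemma}

\begin{proof}
The sheaf $R^1\tilde g_*\omega_{\widetilde V}$ is torsion free \cite{Ko1} of rank one. The trace
map onto $\omega_{\widetilde U}$ is surjective, hence an isomorphism. By base change and duality,
$H^0(\cO_{\Phi_z})=\bC$. Therefore
$H^1(\cO_\Gamma)^\vee\simeq\Hom(\cO_\Gamma,\cO_{\Phi_z})=0$.
\end{proof}

Suppose $f_j\colon P_j\to V$, $1\leqslant j\leqslant m$, are families over one curve $T$ whose
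general members are the $m$ components of a fiber of $g$. Let $t\in T$ map to $z\in Z'$.
After a base change near $t$, the map $T\to Z'$ lifts to $\widetilde U$, and then the $f_j$ lift
to $\widetilde V$. Let $\ell_j\subset\Phi_z$ be the image of the fiber of $P_j$ over $t$.
By flatness we have an equality of cycles
\begin{equation}\label{cycle}
[\Phi_z]=[\ell_1]+\cdots+[\ell_m].
\end{equation}
If $m\geqslant2$, then each $\ell_j$ is smooth by Lemma \ref{sub}. In that case $f_j$ is an
immersion on every fiber of $P_j$.

\subsection{Singular points of fibers}

Consider a family lying over a surface $S$ whose type is not $A_1$. After a finite base change,
we may assume that the components of the general fiber of $g$ over $T$ are given by families
$f_1=f,f_2,\ldots,f_m$. We may also assume that each branch through a singular point of this
fiber is given by a section of some $P_j$. We call these the \textit{marked sections}. Each $P_j$
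has at least one. We write $q_j,\cQ_j,\kappa_j$ for the data attached to $f_j$.

\begin{prop}\label{pos}
In this situation, $\mu_{\min}(\Ob_T)\geqslant0$ for each of the families $f_j$.
If equality holds for all $j$, then:
\begin{enumerate}
\item $\kappa_j=0$ for all $j$, and $\sigma^2=0$ for every marked section $\sigma$.
\item If $\dim Z=3$, then $\Phi_z$ is reduced for every $z$ in the image of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
For a marked section $\sigma\subset P_j$, let $L_\sigma=T_{P_j/T}|_\sigma$. It has degree
$\sigma^2\geqslant0$ by \eqref{nef}. We bound $\kappa_j$ from below in three cases.

\textit{Types $A_2$, $I_m$ and $IV$.} Let $\sigma\subset P_j$ and $\tau\subset P_k$ be two marked
sections through the same singular point, where $j=k$ occurs for $I_1$. Consider
\begin{equation}\label{one}
L_\tau\xrightarrow{df_k}f_j^*T_V|_\sigma\xrightarrow{q_j}\cQ_j|_\sigma .
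\end{equation}
The two branches of a general fiber have distinct tangent lines, so this map is non-zero by
\eqref{ker}. Its target has degree $\kappa_j-\sigma^2$, hence
$$\kappa_j\geqslant\sigma^2+\tau^2.$$

\textit{Type $III$.} Let $\sigma\subset P_1$ and $\tau\subset P_2$ be the marked sections.
By Section \ref{sect lim}, $L_\sigma$ and $L_\tau$ are subbundles of $f_1^*T_V|_\sigma$. They
agree generically, so they agree everywhere. Locally on $T$, parametrize the two branches so that
their first derivatives coincide. The difference of their second derivatives is then a tangent
vector to $V$. It lies in $\ker dg$, and modulo $L_\sigma$ it depends only, and quadratically, on
the first derivative. Applying $q_j$ gives a map
\begin{equation}\label{two}
L_\sigma^{\otimes2}\to\cQ_j|_{T},
\end{equation}
where $T$ is embedded in $P_j$ as its marked section. The branches of a general fiber have
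contact of order exactly two, so this map is non-zero by \eqref{ker}. Hence
$$\kappa_j\geqslant3\sigma^2.$$

\textit{Type $II$.} Let $u$ be a fiber coordinate vanishing on the section $\sigma$ of cusps.
In local coordinates on $V$ we have $f=a_0(t)+a_2(t)u^2+a_3(t)u^3+\cdots$. The vectors $a_2,a_3$
lie in $\ker dg$, and $q(a_2)=0$. The class of $a_3$ modulo $a_2$ is independent of the
coordinates on $V$ and has weight three in $u$. So $q(a_3)$ defines a map
$L_\sigma^{\otimes3}\to\cQ|_\sigma$. It is non-zero by \eqref{ker}, as the cusp is ordinary.
Its target has degree $\kappa-2\sigma^2$, hence
$$\kappa\geqslant5\sigma^2.$$

These inequalities and Lemma \ref{ob} give $\mu_{\min}(\Ob_T)\geqslant0$, and they give (1) in
the case of equality. In that case \eqref{one} and \eqref{two} are non-zero maps between line
bundles of degree zero, so they vanish nowhere.

For (2), note that $\Phi_z$ has no embedded points. By \eqref{cycle} it is reduced as soon as
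the $\ell_j$ are distinct. There is nothing to prove if $m=1$. In types $III$ and $IV$, the
smooth curves $\ell_j$ are distinct because \eqref{two} and \eqref{one} vanish nowhere.

In type $I_m$ with $m\geqslant2$, the curves $\ell_j$ form a closed chain, and consecutive ones
are distinct by \eqref{one}. The two marked sections of $P_j$ are disjoint by \eqref{nef}, so the
chain enters and leaves each $\ell_j$ at different points. Hence the incidence graph of the
components and singular points of $(\Phi_z)_{\mathrm{red}}$ contains a cycle. It follows that
$H^1(\cO_{(\Phi_z)_{\mathrm{red}}})\neq0$, and $\Phi_z$ is reduced by Lemma \ref{sub}.
\end{proof}

\section{Applications to Calabi-Yau 4-folds fibered over curves}

We keep the notation of Section \ref{sect red}. Let $E\subset X$ be the prime divisor lying over
one of the surfaces $S$. By Bertini's theorem, $E\cap V$ and $S\cap Z'$ are integral. For a
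family lying over $S$, the differential of an equation of $E$ kills $df(T_P)$. It therefore
induces a non-zero map
\begin{equation}\label{dE}
\cQ\to f^*\cO_X(E).
\end{equation}

\subsection{Genus one fibrations}

\begin{prop}\label{case ell}
Assume $\dim Z=3$. Then $\deg[M']^\vir\geqslant0$. If equality holds, then $M$ has a
two-dimensional component, and the image $S$ of any such component satisfies $S^2\cdot A=0$.
\end{prop}

\begin{proof}
By Lemma \ref{cone} and Proposition \ref{pos}, only the last equation remains to be proved, and
conclusions (1) and (2) of that proposition hold. Take a family over $S$ with a marked section
$\sigma$.

We compare $\omega_{P/T}$ with the pullback of the relative canonical class
$K_V-g^*K_{Z'}=-g^*K_Z|_V$. In the charts of Section \ref{sect lim}, the differential of $f$
identifies suitable powers of them wherever $P$ maps to the smooth locus of $\tilde g$. This open
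set contains the general point of every fiber of $p$, because all $\Phi_z$ are reduced. On a
general fiber it omits only the marked points. Hence
$$-f^*g^*K_Z\equiv K_{P/T}+(\text{a combination of marked sections}).$$
By \eqref{nef}, the right side is a multiple of $\sigma$, so it has degree zero on $\sigma$.
As $\sigma$ maps onto $S\cap Z'$, we get $K_Z\cdot S\cdot A=0$.

The class $\sigma$ is nef, and $\cQ\cdot\sigma=0$ by \eqref{Q}. So \eqref{dE} gives
$f^*E\cdot\sigma\geqslant0$. Since $E=g^*S$, this means $S^2\cdot A\geqslant0$. Writing
$S=\Delta_i$ and using Lemma \ref{ell},
$$0=-12K_Z\cdot S\cdot A\geqslant e_i\,S^2\cdot A\geqslant0.\qedhere$$
\end{proof}

\subsection{Birational contractions}\label{sect div}

\begin{prop}\label{case bir}
Assume $g$ is birational and $\deg[M']^\vir=0$. Then $g$ contracts a divisor $E$, and in the
notation of Lemma \ref{bir} we have $\Theta\cdot S\cdot A=0$.
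\end{prop}

\begin{proof}
If $M'$ were finite, its virtual degree would be positive by Lemma \ref{cone}. So $M$ has a
two-dimensional component and $g$ contracts a divisor $E$. By Lemma \ref{smooth}, the
one-dimensional part $T$ of $M'_{\mathrm{red}}$ is smooth. It is connected because $E\cap V$ is
irreducible, and $f\colon P\to E\cap V$ is finite and birational.

For every $t\in T$, the tangent space to $T$ gives a non-zero section of the normal bundle of the
corresponding curve. A general point of this curve lies on no other contracted curve. So $f$ is
a closed immersion near the general point of every fiber of $p$, and $E\cap V$ is smooth at the
images of these points. Thus the divisor of \eqref{dE} contains no fiber of $p$.

Suppose the type is $A_1$. Then $E\cap V$ is a Cartier divisor that is smooth in codimension one.
So it is normal, and it is isomorphic to $P$. Every contracted curve in $V$ is now a fiber of
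$p$, with normal bundle $\cO\oplus\cO(-2)$. Hence $M'=T$ as schemes, and
$\kappa=\deg[M']^\vir=0$ by Lemma \ref{ob}. The map \eqref{dE} is an isomorphism, so
$f^*E\equiv K_{P/T}$.

Suppose the type is $A_2$. The divisor of \eqref{dE} is supported on the section $\sigma$ of
nodes. Lemma \ref{cone} and Proposition \ref{pos} give $\kappa=\sigma^2=0$. By \eqref{nef} and
\eqref{Q}, $f^*E$ is again proportional to $K_{P/T}$.

In both cases $f^*(F+aE)$ is proportional to $K_{P/T}$ and has degree zero on the fibers of $p$.
So $f^*g^*\Theta\equiv0$, and $\Theta$ has degree zero on $S\cap Z'$.
\end{proof}

\subsection{Numerical results}

\begin{thm}\label{ray}
In Setting \ref{setting}, let $\beta$ be the minimal class of a transverse contraction.
If $n_{0,\beta}=0$, then $Y$ admits a surjective map onto a curve.
\end{thm}

\begin{proof}
By \eqref{slice}, $\deg[M']^\vir=0$ for every very ample $A$. By Propositions \ref{case ell} and
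\ref{case bir}, $M$ has a two-dimensional component. Fix one, let $S$ be its image and $E$ the
prime divisor over $S$. Put $\Theta=S$ if $\dim Z=3$, and otherwise take $\Theta$ from Lemma
\ref{bir}. Then
$$\Theta\cdot S\cdot A=0$$
for every very ample $A$, and by linearity for every $\bQ$-Cartier divisor $A$. In particular
$\Theta^2\cdot S=0$. The Hodge index theorem on a resolution of $S$ gives $\Theta|_S\equiv0$.

The divisor $E$ contains horizontal curves, so $G=E|_Y$ is a non-zero effective divisor on $Y$.
As $F|_Y\equiv0$, it is numerically a positive multiple of $g^*\Theta|_Y$. Thus $G$ is
numerically trivial on its own support, so it is nef with $G^2\equiv0$. By Theorem \ref{abund}
for $(Y,\epsilon G)$ it is semi-ample, and it defines a map from $Y$ onto a curve.
\end{proof}

\begin{thm}\label{main}
In Setting \ref{setting}, assume $Y$ admits no surjective map onto a curve. Let $H$ be an ample
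$\bQ$-divisor and $s$ the largest real number such that $H-sF$ is nef. Then
\[
s=\min\left\{\frac{H\cdot\beta}{F\cdot\beta} : F\cdot\beta>0,\ n_{0,\beta}\neq0\right\}.
\]
In particular, the set on the right is non-empty.
\end{thm}

\begin{proof}
If $n_{0,\beta}\neq0$, then by \eqref{gv} some $\beta/k$ is the class of a stable map. Hence
$(H-sF)\cdot\beta\geqslant0$. The minimal class of the contraction in Proposition \ref{exist} is
horizontal and gives equality. Its invariant is non-zero by Theorem \ref{ray}.
\end{proof}

\begin{cor}
Under the assumption of Theorem \ref{main}, $F\star F\neq0$ in the small quantum cohomology of
$X$, although $F\cup F=0$. Every smooth projective deformation of $X$ contains a rational curve.
\end{cor}

\begin{proof}
For a minimal class $\beta$, the three-point invariant with insertions $F,F,\gamma$ equals
$(F\cdot\beta)^2n_{0,\beta}(\gamma)$. It is non-zero for some $\gamma$, and it is deformation
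invariant.
\end{proof}

\begin{rmk}\label{sharp}
Let $X=S_1\times S_2$ be a product of projective K3 surfaces, with $\pi$ induced by an elliptic
fibration of $S_1$. All $n_{0,\beta}$ vanish, since $X$ deforms to a K\"ahler manifold without
curves. Here $Y$ is the product of an elliptic curve with $S_2$, in agreement with Theorem
\ref{ray}. Our argument does not decide whether non-vanishing holds for every fibration when $X$
has holonomy $SU(4)$.
\end{rmk}

\begin{appendix}

\section{}

We prove the smoothness statement used in Section \ref{sect div}. For primitive divisor-to-curve
contractions of Calabi-Yau 3-folds, the analogous smoothness of the base curve is due to Wilson
\cite{W1}. Since $K_V$ is only trivial over $Z'$, we give a local argument, in coordinates of the
kind used by Laufer \cite{La}.

\begin{lemma}\label{smooth}
In the notation of Section \ref{sect red}, assume $g$ is birational. Then $M'_{\mathrm{red}}$ is
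smooth.
\end{lemma}

\begin{proof}
By Lemma \ref{bir}, a point of $M'$ is a smooth rational curve $\ell\subset V$, and $M'$ agrees
near this point with the Hilbert scheme of $V$. Let $\cI$ be the ideal sheaf and $N$ the normal
bundle of $\ell$. From $H^1(\cO_V/\cI^2)=0$ we get $H^1(N^\vee)=0$. As $\deg N=-2$, either
$h^0(N)\leqslant1$, and we are done, or $N\simeq\cO(-3)\oplus\cO(1)$.

In the second case, cover the formal neighborhood of $\ell$ by charts $(x,y_1,y_2)$ and
$(w,z_1,z_2)$ with
\[
w=x^{-1}+O(y),\qquad z_1=x^3y_1+O(y^2),\qquad z_2=x^{-1}y_2+O(y^2).
\]
Let $c(x)$ be the coefficient of $y_2^2$ in $z_1$. Adding multiples of $y_2^2$ to $y_1$ and of
$z_2^2$ to $z_1$, we may assume $c=c_{-1}x^{-1}+c_0+c_1x+c_2x^2$. If $c=0$, the ideals
$(y_1)+\cI^3$ and $(z_1)+\cI^3$ glue to define a subscheme $\Gamma$ whose structure sheaf has
graded pieces $\cO,\cO(-1),\cO(-2)$. Then $\chi(\cO_\Gamma)=0$, so $H^1(\cO_\Gamma)\neq0$. This
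contradicts Lemma \ref{bir}, hence $c\neq0$.

The first order deformations of $\ell$ are $y_1=0$, $y_2=a+bx$. Their obstructions at second
order are the coefficients of $x$ and $x^2$ in $c(x)(a+bx)^2$, namely
\[
c_1a^2+2c_0ab+c_{-1}b^2,\qquad c_2a^2+2c_1ab+c_0b^2 .
\]
They are not both zero. So the ideal $J\subset\bC[[a,b]]$ of the germ of $M'$ contains an element
of order two.

Suppose the reduced germ is singular. It is then a plane curve $\varphi=0$ with $\varphi$ of
order at least two. As $J\subset(\varphi)$, we must have $J=(\varphi)$. Thus $M'$ is locally a
reduced hypersurface, whose dimension exceeds its virtual dimension by one. Its obstruction sheaf
therefore has $\cO_{M'}$ as a quotient near $[\ell]$.

Let $p$ be the universal curve over $M'$ and $\cN$ its normal bundle. Locally on $M'$ we have
$\det\cN\simeq\omega_p$. By relative duality, the obstruction sheaf is
$$R^1p_*\cN\simeq R^1p_*(\cN^\vee\otimes\omega_p)\simeq\Omega_{M'}.$$
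So $M'$ has a local vector field which does not vanish at $[\ell]$. In characteristic zero, a
reduced curve with such a vector field is smooth at that point. This is a contradiction.
\end{proof}

\end{appendix}

\end{document}
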